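\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}

\title[Peaking solutions and the Lepin exponent]
{Peaking self-similar solutions of a quasilinear \\
parabolic equation and the Lepin exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer the question of Galaktionov and V\'azquez whether the Lepin exponent
$p_L$ bounds the range of $p$ in which the equation $u_t-\Delta u^m=u^p$,
$x\in\R^n$, $m>1$, has radial self-similar solutions that blow up and immediately
become bounded again. If $n>10$ and $m\leq1+1/\sqrt{n-1}$, then $p_L$ is the exact
threshold, and there are no such solutions at the threshold itself.
If $(1-1/m)\sqrt n$ is large, then such solutions exist far above $p_L$.
The solutions that we construct vanish on a shrinking ball.
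Radially nonincreasing ones do not exist for $p\geq p_L$, whatever $m>1$ is.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

This paper deals with nonnegative radial backward self-similar solutions of
\begin{equation} \label{PME}
u_t-\Delta u^m=u^p, \qquad x\in\R^n,\ t<T,
\end{equation}
where $m>1$, $n>2$ and $p>p_S:=m(n+2)/(n-2)$. They can be written as
$$ u(x,t)=(T-t)^{-\alpha}w\bigl(|x|(T-t)^{-\beta}\bigr),\qquad
 \alpha:=\frac1{p-1},\quad \beta:=\frac{p-m}{2(p-1)}, $$
where
\begin{equation} \label{eqw}
(w^m)''+\frac{n-1}r(w^m)'-\beta rw'-\alpha w+w^p=0 \qquad\hbox{for }r>0.
\end{equation}
Equation \eqref{eqw} degenerates where $w=0$, so we use its integrated form.
By a {\it profile} we mean a function $w\geq0$ such that $w^m\in C^1([0,\infty))$ and
\begin{equation} \label{eqint}
r^{n-1}(w^m)'(r)=\beta r^nw(r)-\int_0^r\bigl((n\beta-\alpha)w+w^p\bigr)\rho^{n-1}\,d\rho,
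\qquad r>0.
\end{equation}
The corresponding $u$ is a continuous weak solution of \eqref{PME}.

Equations \eqref{PME} and \eqref{eqw} share the singular solution
$$ U_*(r):=Lr^{-2/(p-m)},\quad\hbox{where}\quad
 L^{p-m}:=\frac{2m}{p-m}\Bigl(n-2-\frac{2m}{p-m}\Bigr). $$
A profile is called {\it peaking} if
$$ \ell:=\lim_{r\to\infty}r^{2/(p-m)}w(r)\in(0,L). $$
In this case $u$ is bounded at each time $t<T$, blows up at $t=T$ with the trace
$\ell|x|^{-2/(p-m)}$, and can be continued by a forward self-similar solution
which is bounded at each time $t>T$; see \cite{GV97} or \cite[Theorem~2.1]{ISS26}.
Such incomplete blow-up was discovered in \cite{LT93} for the exponential
nonlinearity. Peaking profiles provide its basic examples for \eqref{PME}.

The known existence results involve the Joseph--Lundgren and Lepin exponents.
Both are infinite if $n\leq10$, while for $n>10$
$$ \begin{aligned}
p_{JL}&:=m\Bigl(1+\frac4{n-4-2\sqrt{n-1}}\Bigr),\\
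p_L&:=1+\frac{3m+\sqrt{9m^2+(n-10)(m-1)\bigl(n(m-1)+2\bigr)}}{n-10}.
\end{aligned} $$
In the semilinear case $m=1$, peaking profiles exist for $p_S<p<p_L$
(see \cite{Lep90}), and all positive profiles are constant for $p>p_L$
(see \cite{Mi09}).
Galaktionov and V\'azquez \cite{GV97} extended the existence theory to $m>1$,
and in \cite{GV02} they asked whether $p_L$ is optimal.

Iagar, S\'anchez and Sarri\'on-Pedralva recently observed that the construction
in the range $p_{JL}\leq p<p_L$ requires a restriction on $m$. Set
$$ m_*:=1+\frac1{\sqrt{n-1}},\qquad
 p_c:=\begin{cases} p_L&\hbox{ if }m\leq m_*,\\ p_{JL}&\hbox{ if }m>m_*.\end{cases} $$
Then a peaking profile with $w(0)>0$ exists whenever $p_S<p<p_c$,
see \cite[Theorems~2.2 and~2.3]{ISS26}. The authors of \cite{ISS26} expect that
there are no peaking solutions for $p\geq p_c$, and they leave this problem open.
The theorem of \cite{Mi09} does not extend to $m>1$ as it stands: nonconstant
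profiles, which are not peaking, exist for all $p>p_S$, see \cite{IS25}.
In addition, profiles need not be monotone if $m>1$, and they may have a dead core,
that is, vanish near the origin; see \cite{IS24} for examples with $p<p_S$.

We prove that the expected nonexistence is true in a range of $m$ which contains
$(1,m_*]$, and that it is false in general.

\begin{theorem} \label{thm-non}
Let $n>10$, $m>1$ and $p\geq p_c$. Then there is no nonincreasing peaking profile.
If, in addition,
\begin{equation} \label{assm}
n(m-1)^2\leq2m(2m-1)\qquad\hbox{or}\qquad p\leq m+1,
\end{equation}
then there is no peaking profile at all.
\end{theorem}

The first inequality in \eqref{assm} holds for all $m\in(1,m_*]$.
For these $m$ and $p>p_S$, Theorem~\ref{thm-non} and the existence results
quoted above show that {\it a peaking profile exists if and only if $p<p_L$}.

\begin{theorem} \label{thm-ex}
There is an absolute constant $C_0$ with the following property. If $m>1$,
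$$ \Lambda:=n\Bigl(1-\frac1m\Bigr)^2\geq C_0\qquad\hbox{and}\qquad
 C_0\log\Lambda\leq\frac pm\leq e^{\Lambda/C_0}, $$
then $p>\max(p_L,p_{JL})$ and there exists a peaking profile.
This profile vanishes on an interval $[0,r_0]$, $r_0>0$, and is positive on $(r_0,\infty)$.
\end{theorem}

The first inequality in \eqref{assm} reads $\Lambda\leq4-2/m$, so by
Theorem~\ref{thm-ex} it is sharp up to a constant factor.
The solutions in Theorem~\ref{thm-ex} have a hole which closes exactly at the
blow-up time, like the hole in the focusing solutions of the porous medium
equation in \cite{AG93}. We do not decide whether a peaking profile with $w(0)>0$,
necessarily nonmonotone, can exist if $p\geq p_c$ and \eqref{assm} fails.

Our starting point is the idea used by Quittner \cite{Q18}, following \cite{SZ94},
to prove the uniqueness of the singular profile for $m=1$.
After division by $U_*$, the self-similar terms reduce to a friction term in the
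Emden--Fowler equation, and the sign of this term can be exploited in first order
differential inequalities and in an energy identity.
For $m>1$ the friction depends on the solution.
In the proof of Theorem~\ref{thm-non} we obtain incompatible lower and upper bounds
for it at the first maximum of $w/U_*$.
In the proof of Theorem~\ref{thm-ex} the energy identity shows that $w$ is reflected
by $U_*$ almost elastically, and the friction then stops the reflected motion.
Our phase variables are, up to normalization, those of \cite{IS24,ISS26}.
The use of a monotone quantity for the differentiated equation was suggested by
\cite{BW15}, and the function $K_{1,\tau}$ below by the quotient $u_t/u^p$ in \cite{FM85}.

\section{Proof of Theorem~\ref{thm-non}} \label{sec-non}

Throughout the paper we set
$$ \begin{gathered}
q:=\frac pm,\qquad \theta:=1-\frac1m,\qquad \mu:=\frac2{q-1},\qquad
\kappa:=2+\theta\mu=(q-1+\theta)\mu,\\
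b:=n-2-2\mu>0,\qquad \gamma:=\mu(b+\mu),\qquad c:=(q-1)\gamma=2(b+\mu),
\end{gathered} $$
and $\chi(\nu):=\nu^2-b\nu+c$.

\begin{lemma} \label{lem-roots}
If $n>10$ and $p\geq p_c$, then $\chi$ has real roots $0<\nu_1\leq\nu_2$,
and $\nu_1\leq2\kappa$.
\end{lemma}

\begin{proof}
Set $\rho:=\sqrt{n-1}>3$. The condition $p\geq p_{JL}$ means
$\mu\leq\mu_*:=(\rho-3)(\rho+1)/2$. The equation $\chi(\nu)=0$ is equivalent to
$$ 2\mu=n-3-\nu-\frac{n-1}{\nu-1}. $$
The right-hand side is concave for $\nu>1$, increases from $-\infty$ to its
maximum $2\mu_*$ on $(1,1+\rho]$, and is positive at $\nu=4$.
Hence the roots are real for $\mu\in[0,\mu_*]$, and $\nu_1-2\kappa$ is a convex
function of $\mu$ on this interval. It is negative at $\mu=0$ and equals
$(\rho-3)(1-\theta(\rho+1))$ at $\mu=\mu_*$.

If $m>m_*$, the last number is negative and we are done.
If $m\leq m_*$, then $\nu_1-2\kappa$ has exactly one zero in $(0,\mu_*]$ and is
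negative to the left of it. This zero corresponds to $p=p_L$, because
$$ -\tfrac12(p-m)^2\chi(2\kappa)=(n-10)(p-1)^2-6m(p-1)-(m-1)\bigl(n(m-1)+2\bigr). $$
\end{proof}

On an interval where a solution $w$ of \eqref{eqw} is positive, put
$$ s:=\log r,\qquad v(s):=\Bigl(\frac{w(r)}{U_*(r)}\Bigr)^m,\qquad
 X(s):=\frac\beta mr^2w^{1-m}=\frac\beta mL^{1-m}e^{\kappa s}v^{-\theta}. $$
From now on primes denote derivatives with respect to $s$. Equation \eqref{eqw} becomes
\begin{equation} \label{eqv}
v''+(b-X)v'+\gamma(v^q-v)=0.
\end{equation}
In terms of $z:=v'/v=\mu+mrw_r/w$ and $D:=\gamma(1-v^{q-1})<\gamma$ we have
\begin{equation} \label{sys}
\begin{gathered}
z'=z(X-b-z)+D,\qquad X'=X(\kappa-\theta z),\\
D'=-z\bigl(c-(q-1)D\bigr).
\end{gathered}
\end{equation}
If $z'=0$, then $z''=zX'+D'$ and $D=z(b+z-X)$. Therefore
\begin{equation} \label{zcrit}
\mu z''=z(\mu-z)(\kappa X-c-2z)\qquad\hbox{whenever }z'=0.
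\end{equation}
Where $v'\ne0$, we also use
$$ \zeta:=qz,\qquad Y:=\frac{v''}{v'}=X-b+\frac Dz,\qquad
 K=K_{a,\tau}:=a\zeta-Y-\tau, $$
with parameters $a\in[0,1]$ and $\tau\in(0,\kappa]$.
Differentiating \eqref{eqv} gives
$$ Y'=-Y^2+(X-b)Y+X'-c+qD. $$
Since $qD=\zeta(Y+b-X)$ and $\zeta'=\zeta(Y-z)$, we obtain the Riccati equation
\begin{equation} \label{Ric}
K'=K^2+(X-b+2\tau)K+\chi(\tau)-(X'-\tau X)+N_a,
\end{equation}
where
$$ N_a:=\zeta\bigl[(1-3a)(K+\tau)+(1-a)(X-b)\bigr]+a\Bigl(2a-1-\frac1q\Bigr)\zeta^2. $$
Notice that $N_0=-qD$.

\begin{lemma} \label{lem-tail}
Let $v$ be a positive solution of \eqref{eqv} on its maximal interval of existence.

{\rm(i)} If $X>b$ and $(X-b)z+\gamma<0$ at some point, then $v$ decreases from this
point on and reaches zero at a finite value of $s$.

{\rm(ii)} If $v'<0$ on an interval $(s_0,\infty)$, then, as $s\to\infty$,
the function $v$ tends to a limit in $(0,1)$, $z\to0$, and
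\begin{equation} \label{tail}
\liminf XK_{a,\tau}>-\chi(\tau)\qquad\hbox{for all }a\in[0,1],\ \tau\in(0,\kappa].
\end{equation}
\end{lemma}

\begin{proof}
(i) As long as both inequalities hold, we have $z<0$, $X'>0$ and $z'<-z^2$.
Hence they persist, and $z\to-\infty$ at a finite point.
By \eqref{eqv}, $v'$ would remain bounded there if $v$ stayed away from zero.

(ii) We have $X'\geq\kappa X$, and (i) gives $0<-z\leq\gamma/(X-b)$ for large $s$.
Thus $z\to0$, $z$ is integrable, and $v$ has a positive limit.
If this limit were at least $1$, then $v''<0$ for large $s$ by \eqref{eqv},
which is impossible for a positive decreasing function. Hence $D\to D_\infty>0$.

We use the following observation twice:
$$ y'=(1+o(1))Xy+h,\quad y=O(X),\quad h\to h_\infty
 \qquad\Longrightarrow\qquad Xy\to-h_\infty. $$
Indeed, $X'/X\to\kappa$, so $\eta:=Xy+h_\infty$ satisfies
$\eta'=X\bigl((1+o(1))\eta+o(1)\bigr)$. If $\eta\not\to0$, then
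$|\eta|'\geq X|\eta|/2>0$ for large $s$, contrary to $\eta=O(X^2)$.

Taking $y=z$ we get $Xz\to-D_\infty$, hence $Y=o(X)$.Taking $y=K_{0,\kappa}$ and $h=\chi(\kappa)+\theta Xz-qD$ we then get
$$ XK_{a,\kappa}\to-\chi(\kappa)+\bigl((1-a)q+\theta\bigr)D_\infty>-\chi(\kappa). $$
If $\tau<\kappa$, then $K_{a,\tau}\to\kappa-\tau>0$, so that $XK_{a,\tau}\to\infty$.
\end{proof}

In the rest of this section, $w$ is a peaking profile.

\begin{lemma} \label{lem-shape}
The function $v$ is defined and positive on an interval $(s_-,\infty)$,
$s_-\geq-\infty$, and $v\to0$ as $s\to s_-$.
It has a first critical point $s_0$, which is a nondegenerate maximum, and
\begin{equation} \label{Xc}
X(s_0)<c/\kappa.
\end{equation}
\end{lemma}

\begin{proof}
If $w(r)=0$ for some $r>0$, then $(w^m)_r(r)=0$. Since $n\beta>\alpha$,
identity \eqref{eqint} then gives $w\equiv0$ on $[0,r]$. This proves the first assertion.

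Since $v\not\equiv1$, each critical point of $v$ is either a nondegenerate minimum
with $v<1$ or a nondegenerate maximum with $v>1$. In particular, $v'>0$ near $s_-$.
If $v'>0$ everywhere, then $v<(\ell/L)^m<1$ and $v''>0$ for large $s$, a contradiction.
Hence $s_0$ exists.

Let $(s_0,s_1)$, $s_1\leq\infty$, be the maximal interval on which $v'<0$.
The function $z$ tends to zero at both its ends, so it has a negative minimum inside.
There $\kappa X<c$ by \eqref{zcrit}. As $X$ increases on $(s_0,s_1)$, \eqref{Xc} follows.
\end{proof}

We keep the notation $s_-,s_0,s_1$ and set $Z_0:=-qD(s_0)>0$.
The nondegeneracy of the critical points implies
\begin{equation} \label{Klim}
K(s_0-)=+\infty,\qquad K(s_0+)=-\infty,\qquad K(s_1-)=+\infty\ \hbox{ if }s_1<\infty.
\end{equation}

\begin{lemma} \label{lem-upper}
Let $\tau\in(0,\kappa]$, $\xi>0$ and $\xi\geq b-3\tau$. Assume that either

{\rm(a)} $\tau\xi\geq\chi(\tau)$ and $\xi+2\sqrt{\tau\xi}\geq b+\tau$, or

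{\rm(b)} $\tau\xi\geq\chi(\tau)+Z_0$.

\noindent Then $X(s_0)\leq\xi$. In particular,
\begin{equation} \label{Xb}
X(s_0)\leq b-\kappa\qquad\hbox{if }\ \kappa<\nu_1\leq2\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $X(s_0)>\xi$. On $(s_0,s_1)$ we have $\zeta<0$, $X'>\tau X$ and $d:=X-\xi>0$.
Take $a=1/2$ in case (a) and $a=0$ in case (b), and put $H:=K_{a,\tau}+\tau\xi/d$.
By \eqref{Klim} and \eqref{tail}, $H$ is negative near $s_0$ and positive near $s_1$.
Hence there is a point where $H=0$ and $H'\geq0$.
At this point $K=-\tau\xi/d$, and \eqref{Ric} yields
$$ \begin{aligned}
H'&<\frac{\tau^2\xi^2}{d^2}-(d+\xi-b+2\tau)\frac{\tau\xi}d+\chi(\tau)+N_a
     -\frac{\tau^2\xi(d+\xi)}{d^2}\\
  &=\chi(\tau)-\tau\xi+N_a-(\xi-b+3\tau)\frac{\tau\xi}d
   \ \leq\ \chi(\tau)-\tau\xi+N_a.
\end{aligned} $$
In case (a) we have $X-K=\xi+d+\tau\xi/d\geq b+\tau$, so that
$$ N_{1/2}=\frac\zeta2(X-K-b-\tau)-\frac{\zeta^2}{2q}<0. $$
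In case (b) we have $N_0=-qD<Z_0$, since $D$ increases on $(s_0,s_1)$.
In both cases $H'<0$, a contradiction.

To obtain \eqref{Xb}, use (a) with $\tau=\kappa$ and $\xi=b-\kappa$.
Here $\xi>\kappa$ because $b=\nu_1+\nu_2$, and
$\chi(\kappa)=(\nu_1-\kappa)(\nu_2-\kappa)\leq\kappa\xi$.
\end{proof}

\begin{lemma} \label{lem-lower}
Let $n>10$ and $p\geq p_c$. Then $z>\mu$ at some point of $(s_-,s_0)$.
\end{lemma}

\begin{proof}
Suppose $0<z\leq\mu$ on $(s_-,s_0)$. Then $w$ is nonincreasing on $(e^{s_-},e^{s_0})$,
hence $s_-=-\infty$ and $w(0)>0$. Moreover, $X$ increases on $(-\infty,s_1)$, and
\begin{equation} \label{start}
X\to0,\quad z\to\mu,\quad \zeta\to\mu+2,\quad Y\to\mu\qquad\hbox{as }s\to-\infty.
\end{equation}

First assume $\nu_1\leq\kappa$ and let $K:=K_{0,\nu_1}$. At a zero of $K$,
equation \eqref{Ric} reads
$$ K'=z\bigl((q+\theta)X-q\nu_2\bigr)-(\kappa-\nu_1)X. $$
By \eqref{start}, \eqref{Klim} and \eqref{tail}, each of the intervals $(-\infty,s_0)$
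and $(s_0,s_1)$ contains a point where $K=0$ and $K'\geq0$.
At the first of these points $(q+\theta)X\geq q\nu_2$, and at the second
$(q+\theta)X\leq q\nu_2$. This contradicts the strict monotonicity of $X$.

By Lemma~\ref{lem-roots}, it remains to consider $\kappa<\nu_1\leq2\kappa$. Set
$$ \tau:=\nu_1/2\in(\kappa/2,\kappa],\qquad k:=b-3\tau=\nu_2-\tau>0,\qquad K:=K_{1,\tau}, $$
so that $\tau>1$ and $\chi(\tau)=\tau k$. Let $j:=0$ if $k\geq4\tau$ and $j:=1$ if $k<4\tau$.
Lemma~\ref{lem-upper}, with (a) if $j=0$ and (b) if $j=1$, gives
\begin{equation} \label{upper}
X(s_0)\leq k+jZ_0/\tau.
\end{equation}
We will derive the opposite inequality from the behavior of $v$ on $(-\infty,s_0)$,
where $X\leq b-\kappa$ by \eqref{Xb}.

We claim that on this interval
\begin{equation} \label{Apos}
A:=\zeta\bigl(2\tau-(q-1)z\bigr)+X(\kappa-\tau-\theta z)\geq0.
\end{equation}
Put $\eta:=\theta z$. The bound $z\leq\mu$ means $(q-1)z\leq\kappa-\eta$,
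so \eqref{Apos} is clear if $\eta\leq\kappa-\tau$.
The inequality $\chi(\kappa)>0$ can be written as $\theta\mu(b-\kappa)<2\kappa+2\mu$,
and $2\kappa+2\mu\leq\kappa(\mu+2)=q\kappa\mu$. Thus $\theta X\leq q\kappa$.
If $\eta>\kappa-\tau$, it follows that
$$ \frac\theta qA\geq\eta(2\tau-\kappa+\eta)+\kappa(\kappa-\tau-\eta)
 =(\eta-\kappa+\tau)^2+\tau(\kappa-\tau)\geq0. $$

Let $(\bar s,s_0)$ be the maximal interval on which $K>0$. On it we define
$$ R:=\frac1K,\qquad Z:=\zeta K,\qquad S:=X-\zeta-k+\tau kR,\qquad F:=S-\frac{jZ}\tau. $$
Since $Z=\zeta((q-1)z-\tau)-\zeta'$ and $R=\zeta/Z$, these functions are smooth up to $s_0$,
with $Z(s_0)=Z_0$ and $R(s_0)=0$. Equations \eqref{Ric} and \eqref{sys} take the form
$$ \begin{gathered}
K'=K^2+(X-k-\tau-2\zeta)K+\tau k-A,\\
(X-\zeta)'=\tau(X-\zeta)+Z+A.
\end{gathered} $$
Hence $R'=-1-R(S-\tau-\zeta)+AR^2$, and we arrive at the identities
\begin{equation} \label{SZ}
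\begin{aligned}
S'&=\tau(1-kR)S+(1+\tau kR^2)(Z+A),\\
Z'&=Z(S-2\tau-z-AR).
\end{aligned}
\end{equation}

Let us show that $F'>0$ at every zero of $F$ in $(\bar s,s_0]$.
For $j=0$ this is immediate from \eqref{Apos} and \eqref{SZ}.
Let $j=1$ and put $y:=\tau R\geq0$. At a zero of $F$ we have $Z=\tau S$ and $\zeta=yS$, hence
$$ (1+y)S=X-k+ky\leq2\tau+4\tau y. $$
Therefore \eqref{Apos} and \eqref{SZ} imply
$$ \frac{F'}Z\geq4-\frac k\tau\,y(1-y)-\frac{2+4y}{1+y}. $$
For $y<1$ the right-hand side exceeds $4-1-3=0$, and for $y\geq1$ it exceeds $4-0-4=0$.

Next, $F>0$ near $\bar s$. If $K\to0$ as $s\to\bar s$, then $F\to\infty$.
Otherwise $\bar s=-\infty$ and $K\to2-\tau>0$ by \eqref{start}. In this case
$$ \mu+2=\tfrac12\chi(2)=(\tau-1)(k+\tau-2)<(\tau-1)k, $$
and, since $2-\tau<\tau$,
$$ \lim_{s\to-\infty}F(s)\geq\frac{2(\tau-1)k}{2-\tau}-\frac{2(\mu+2)}\tau>0. $$
Consequently, $0<F(s_0)=X(s_0)-k-jZ_0/\tau$, which contradicts \eqref{upper}.
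\end{proof}

In the next lemma and in Section~\ref{sec-ex} we use the function $P:=mX-z$.
By \eqref{sys} and $m\theta+1=m$, it satisfies
\begin{equation} \label{eqP}
P'=\kappa P+z(b+\kappa-P)-D.
\end{equation}

\begin{lemma} \label{lem-mono}
Let $n>10$, $p\geq p_c$, and assume \eqref{assm}. Then $z\leq\mu$ on $(s_-,s_0)$.
\end{lemma}

\begin{proof}
Set
$$ M:=\max(b+\kappa,\gamma/\kappa),\qquad X_1:=b+\kappa/\theta-\theta M, $$
and notice that $\theta\gamma+c=\kappa(b+\mu)$ implies
\begin{equation} \label{Xstar}
b+\frac\kappa\theta-\frac{\theta\gamma}\kappa=\frac c\kappa+\frac2\theta.
\end{equation}

We first check that $X(s_0)\leq X_1$.
If $M=\gamma/\kappa$, this follows from \eqref{Xc} and \eqref{Xstar}.
Let $M=b+\kappa$, so that $X_1=(b+\kappa+\kappa/\theta)/m$.
If $p\leq m+1$, then $\kappa\geq2m$ and $c/\kappa\leq(b+\mu)/m<X_1$.
If the first inequality in \eqref{assm} holds, then $\theta^2n\leq2(1+\theta)$.
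Since $b+\kappa\leq\kappa n/2$, this gives $X_1\geq b-\kappa$.
Since $n\geq11$, it also gives $\theta<3/5$, hence $X_1>\kappa(1-\theta^2)/\theta>\kappa$.
If $\kappa<\nu_1$, we now use \eqref{Xb}. Otherwise we use \eqref{Xc}, because
$c/\kappa\leq b-\kappa$ for $\nu_1\leq\kappa\leq\nu_2$ and $c/\kappa<\kappa$ for $\nu_2<\kappa$.

Next we prove that
\begin{equation} \label{Xinc}
X'>0\quad\hbox{at every point of $(s_-,s_0]$ where }X\leq X_1.
\end{equation}
Put
$$ P_1:=mX_1-\kappa/\theta=m(b+\kappa)-(m-1)M\leq b+\kappa. $$
If $z\geq\kappa/\theta$ and $P\leq P_1$, then \eqref{eqP} gives
\begin{equation} \label{Pineq}
\begin{aligned}
P'&\geq\kappa P_1+\frac\kappa\theta(b+\kappa-P_1)-D+(z-\kappa)(P_1-P)\\
  &=\kappa M-D+(z-\kappa)(P_1-P)>\frac zm(P_1-P).
\end{aligned}
\end{equation}
Suppose that \eqref{Xinc} fails at $s^*$. Then $z\geq\kappa/\theta$ and $P\leq P_1$ at $s^*$.
Let $\bar s\leq s^*$ be the left end of the maximal interval containing $s^*$
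on which $z\geq\kappa/\theta$. By \eqref{Pineq}, the function $(P_1-P)v^{1/m}$
is nonnegative and strictly decreasing between $\bar s$ and $s^*$.

If $\bar s>s_-$, then $z=\kappa/\theta$ and $z'\geq0$ at $\bar s$. Thus
$X\geq b+\kappa/\theta-\theta D/\kappa>X_1$ and $P>P_1$ there, a contradiction.
If $\bar s=s_-$, then $P\to-\infty$ as $s\to s_-$, because $v\to0$.
However, \eqref{eqint} gives $(w^m)_r\leq\beta rw$, that is, $P\geq-\mu$.
This proves \eqref{Xinc}.

It follows that $X$ is increasing and less than $c/\kappa$ on $(s_-,s_0]$.
In particular $s_-=-\infty$, since otherwise $X\to\infty$ at $s_-$.
By \eqref{zcrit}, $z$ has no local maximum greater than $\mu$ in $(-\infty,s_0)$.
Suppose $z(s^*)>\mu$ for some $s^*<s_0$. As $z(s_0)=0$, the function $z$ then decreases on
$(-\infty,s^*]$. Its limit $z_->\mu$ at $-\infty$ is finite, because
$z'\leq-z^2/2$ for large $z$. The limit $X_-$ of $X$ satisfies
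$$ z_-(X_--b-z_-)+\gamma=0,\qquad X_-(\kappa-\theta z_-)=0. $$
If $X_-=0$, then $z_-=\mu$. If $z_-=\kappa/\theta$, then $X_->c/\kappa$ by \eqref{Xstar}.
Both conclusions are false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-non}]
Let $w$ be a peaking profile. If $w$ is nonincreasing, then $z\leq\mu$ everywhere.
If \eqref{assm} holds, then $z\leq\mu$ on $(s_-,s_0)$ by Lemma~\ref{lem-mono}.
In both cases we have a contradiction with Lemma~\ref{lem-lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm-ex}} \label{sec-ex}

If $n>10$, then $p_L,p_{JL}<9m$, so only the existence assertion needs a proof.
It suffices to consider an arbitrary sequence of triples $(n,m,p)$ along which
\begin{equation} \label{seq}
\Lambda\to\infty,\qquad \frac{\log\Lambda}q\to0,\qquad \frac{\log q}\Lambda\to0,
\end{equation}
and to construct the profile for all but finitely many of them.
The symbols $o$ and $O$ refer to this sequence and are uniform in the shooting
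parameter $r_0$ below. All statements are made for sufficiently late terms of the sequence.

By \eqref{seq}, $\mu\to0$, $\kappa\to2$ and $b/n\to1$. Set
$$ \lambda:=\theta^2b=(1+o(1))\Lambda,\qquad
 \eps:=\frac\gamma{(\theta b)^2}=\frac{2+o(1)}{q\lambda}. $$
Then $\theta b\geq\lambda\to\infty$, $\gamma=o(b)$, $\eps\to0$ and
\begin{equation} \label{epsest}
\log(1/\eps)=o(q),\qquad \log(1/\eps)=o(\lambda).
\end{equation}

\begin{lemma} \label{lem-core}
For each $r_0>0$ there is a positive solution $v=v(\cdot\,;r_0)$ of \eqref{eqv}
on a maximal interval with left end $s_-=\log r_0$ such that
$$ v\to0,\quad v'\to0,\quad z\to\infty,\quad P\to b+\kappa\qquad\hbox{as }s\to s_-. $$
It depends continuously on $r_0$ in $C^1$ on compact subsets of this interval.
\end{lemma}

\begin{proof}
We take $v$ as the independent variable, and $P$ and
$y:=Xv^\theta=(\beta/m)L^{1-m}e^{\kappa s}$ as the unknowns.
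Put $y_0:=(\beta/m)L^{1-m}r_0^\kappa$. Since $z=myv^{-\theta}-P$,
the equations $y'=\kappa y$ and \eqref{eqP} lead to the system
$$ \begin{aligned}
y(v)&=y_0+\int_0^v\frac{\kappa y(\rho)\rho^{\theta-1}}{my(\rho)-P(\rho)\rho^\theta}\,d\rho,\\
P(v)&=b+\kappa+\frac1v\int_0^v
 \frac{\bigl(\kappa P(\rho)-\gamma+\gamma\rho^{q-1}\bigr)\rho^\theta}
      {my(\rho)-P(\rho)\rho^\theta}\,d\rho.
\end{aligned} $$
Fix $(n,m,p)$. On a fixed small ball around the constant $(y_0,b+\kappa)$ in
$C([0,v_1],\R^2)$, the integral terms and their Lipschitz constants are bounded by
a multiple of $v_1^\theta$, locally uniformly in $y_0>0$.
For small $v_1$ the contraction principle gives a solution depending continuously on $y_0$.
Inverting $v\mapsto y(v)$, we get a solution of \eqref{eqv} with $v'=myv^{1-\theta}-Pv$.
It has the stated limits, and standard ODE theory applies for $v>0$.
\end{proof}

\begin{lemma} \label{lem-rise}
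There is a compact interval $I\subset(0,\infty)$ with the following properties.
For $r_0\in I$, we have $v'>0$ up to a point $s_*$ where $v=1$. At this point
$$ V:=\frac{v'}{\theta b}\in\Bigl[\frac1{20},2\Bigr],\qquad \frac{mX-b}{\theta b}=V+o(1). $$
Moreover, $V=1/20$ at one end point of $I$ and $V=2$ at the other.
\end{lemma}

\begin{proof}
Set $\delta:=1/40$. For any $r_0>0$, let $(s_-,s_*)$ be the maximal interval on which
$v<1$ and $z>\delta\theta b$. The function $J:=P-b-\kappa$ vanishes at $s_-$ and solves
$$ J'=\kappa(b+\kappa)-D-(z-\kappa)J,\qquad\hbox{where }\ 0<D<\gamma<b. $$
Hence $|J|\leq\kappa(b+\kappa)/(\delta\theta b-\kappa)=O(1/\theta)$ on $(s_-,s_*)$.
As $1/\theta=\theta b/\lambda$, we obtain
\begin{equation} \label{Pest}
mX-z=P=b+o(\theta b)\qquad\hbox{on }(s_-,s_*).
\end{equation}
Consequently, on this interval $X\geq b/m$ and
$$ z'=z\Bigl(\frac Pm-b-\theta z\Bigr)+D
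 \leq-\theta z^2-\frac{\theta b}2z+\gamma\leq-\theta z^2. $$
Thus $s_*-s_-\leq1/(\delta\lambda)$, and $v'>0>z'$ at $s_*$.
It follows that $s_*$ and $V:=z(s_*)/(\theta b)$ are continuous functions of $r_0\in(0,\infty)$.

If $r_0$ is small, then $v^\theta=y/X\leq(m/b)y_0e^{\kappa/(\delta\lambda)}<1$ at $s_*$,
hence $V=\delta$. On the other hand, $X\geq y_0$ at $s_*$, so \eqref{Pest} gives
$V\to\infty$ as $r_0\to\infty$. We can therefore choose $I$ so that $V(I)=[1/20,2]$,
with the extreme values attained at the end points.
For $r_0\in I$ we have $V>\delta$, hence $v(s_*)=1$. The remaining estimate is \eqref{Pest}.
\end{proof}

For $r_0\in I$ we introduce the variable $\sigma:=\theta b(s-s_*)$,
denote $d/d\sigma$ by a dot, and put $\varphi:=(mX-b)/(\theta b)$.
Equation \eqref{eqv} becomes
\begin{equation} \label{eqfast}
\ddot v=B\dot v-\eps(v^q-v),\qquad B:=(1-\theta)\varphi-1,
\end{equation}
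with $v(0)=1$, $\dot v(0)=V$ and $\varphi(0)=V+o(1)$.
Since $X$ is a multiple of $e^{\kappa s}v^{-\theta}$,
\begin{equation} \label{phi}
\varphi=\varphi(0)+\bigl(1+\theta\varphi(0)\bigr)\frac{e^{\theta h}-1}\theta,
\qquad h:=\frac{\kappa\sigma}\lambda-\log v.
\end{equation}
Notice that $|e^{\theta h}-1|/\theta\leq e^{|h|}-1$.

\begin{lemma} \label{lem-reflect}
Let $r_0\in I$. Then $v$ returns to the value $1$ at some $\sigma_1>0$, it has
exactly one critical point in $(0,\sigma_1)$, and
$$ \sigma_1=o(1),\qquad \dot v(\sigma_1)=-V+o(1). $$
\end{lemma}

\begin{proof}
By \eqref{phi}, there is an absolute constant $C$ such that $|B|\leq C$ as long as
$0\leq\sigma\leq1$ and $1\leq v\leq2$. The energy
$$ E:=\frac12\dot v^2+G(v),\qquad G(v):=\eps\int_1^v(\rho^q-\rho)\,d\rho, $$
satisfies $\dot E=B\dot v^2$. Hence, in the same range,
\begin{equation} \label{Eest}
\tfrac12V^2e^{-2C\sigma}\leq E\leq\tfrac12V^2e^{2C\sigma}.
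\end{equation}
Fix $\bar\sigma\in(0,1)$ with $e^{-2C\bar\sigma}\geq1/2$, and consider the solution
on $[0,\bar\sigma]$ as long as $v\geq1$.
By \eqref{epsest}, $G(1+\eta)\to\infty$ for each fixed $\eta>0$.
Thus \eqref{Eest} gives $v\leq1+o(1)$.

Wherever $|\dot v|\leq V/2$, we have $G(v)\geq V^2/8$. The convexity of $G$ then implies
$$ \eps(v^q-v)\geq\frac{G(v)}{v-1}\to\infty, $$
so that $\ddot v\to-\infty$ uniformly at such points.
Therefore $\dot v$ can cross the interval $[-V/2,V/2]$ only once, downwards, and it spends
time $o(1)$ there. The periods during which $\dot v\geq V/2$ or $\dot v\leq-V/2$
also have length $o(1)$, because $0\leq v-1\leq o(1)$.
Hence $v$ returns to $1$ at some $\sigma_1=o(1)$, and \eqref{Eest} gives the value of
$\dot v(\sigma_1)$.
\end{proof}

\begin{lemma} \label{lem-fall}
If $V=2$, then $v$ decreases for $\sigma>\sigma_1$ and reaches zero at a finite point.
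If $V=1/20$, then $v$ has a positive local minimum at some $\sigma>\sigma_1$.
\end{lemma}

\begin{proof}
Put $\omega:=-\dot v$ and consider $\sigma\geq\sigma_1$ as long as $\omega>0$ and $v>0$.
There $h\geq0$, hence $\varphi>0$ and $B\geq-1$. By \eqref{eqfast},
\begin{equation} \label{omega}
\dot\omega=B\omega-\eps(v-v^q)\geq-\omega-\eps.
\end{equation}
Integration gives $\omega\geq\omega(\sigma_1)-1-\eps(\sigma-\sigma_1)$.
If $V=2$, then $\omega\geq1/2$ for $\sigma\leq\sigma_1+3$, and the first assertion follows.

Let $V=1/20$, and suppose that $\omega$ has no zero.
As long as $v\geq4/5$ and $\sigma\leq\lambda/20$, we have
$e^h\leq\frac54e^{\kappa/20}<1.4$. Then \eqref{phi} gives $\varphi\leq1/2$, hence $B\leq-1/2$.
Thus $\dot\omega\leq-\omega/2$ and $1-v\leq2\omega(\sigma_1)=1/10+o(1)$.
Consequently, the solution exists on $[\sigma_1,\lambda/20]$, and $v\geq4/5$, $B\leq-1/2$ there.

On the other hand, \eqref{omega} implies
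$$ 1-v(\sigma_1+1)\geq(1-e^{-1})\,\omega(\sigma_1)-\eps>1/40. $$
Since $q\to\infty$, we get $v-v^q\geq1/2$ on $[\sigma_1+1,\lambda/20]$, and therefore
$\dot\omega\leq-(\omega+\eps)/2$ on this interval. At its right end we obtain
$$ \eps<\omega+\eps\leq\exp\bigl(1-\lambda/40\bigr), $$
which contradicts \eqref{epsest}. Hence $\omega$ has a first zero.
Since $0<v<1$ there, this zero is a nondegenerate minimum of $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}]
By Lemmas~\ref{lem-rise} and~\ref{lem-reflect}, for each $r_0\in I$ the function
$v(\cdot\,;r_0)$ has a first critical point $s_0$, which is a nondegenerate maximum.
Let $I_1$ be the set of $r_0\in I$ for which $v$ has a second critical point.
Let $I_2$ be the set of $r_0\in I$ for which $v'<0$ after $s_0$ and $v$ reaches zero at a finite point.
These sets are disjoint, and both are nonempty by Lemma~\ref{lem-fall}.

The set $I_1$ is open in $I$, since all critical points are nondegenerate.
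If $r_0\in I_2$, then $X\to\infty$ and $z$ is unbounded from below near the zero of $v$.
Hence the strict inequalities in Lemma~\ref{lem-tail}(i) hold at some point.
They persist for nearby values of $r_0$, so $I_2$ is open in $I$ as well.

As $I$ is connected, there exists $r_0\in I\setminus(I_1\cup I_2)$.
The corresponding solution satisfies $v'<0$ after $s_0$ and stays away from zero on bounded intervals
of $[s_0,\infty)$. Thus it exists for all $s>s_0$, and by Lemma~\ref{lem-tail}(ii)
it tends to a limit $v_\infty\in(0,1)$. Define
$$ w(r):=\begin{cases} 0&\hbox{ if }0\leq r\leq r_0,\\
  U_*(r)\,v(\log r)^{1/m}&\hbox{ if }r>r_0.\end{cases} $$
By Lemma~\ref{lem-core}, $w^m\in C^1([0,\infty))$.
Multiplying \eqref{eqw} by $r^{n-1}$ and integrating from $r_0$ we obtain \eqref{eqint}.
Finally, $\ell=Lv_\infty^{1/m}\in(0,L)$, so $w$ is a peaking profile.
\end{proof}

\end{document}
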